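\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathbb J}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\sfH}{\mathsf H}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\hatnabla}{\widehat\nabla}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\unit}{\boldsymbol 1}
\newcommand{\ov}{\overline}
\newcommand{\iu}{\mathtt i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
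\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Purity and polarization in quantum cohomology]
{A short proof of purity and polarization in quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~14N35, 53D45; Secondary~32G20}

\begin{abstract}
We give a short proof of Iritani's theorem that orbifold quantum
cohomology with a suitable real structure is pure, and polarized on
its $(p,p)$-part, near the large radius limit. In one explicit frame
the real involution converges to a constant, which is essentially
the Hodge star operator. The theorem then follows from a geometric
series and the Hodge--Riemann relations.
\end{abstract}
\maketitle

\section{Introduction}

The quantum product $\circ_\tau$ of a projective manifold or orbifold
$\cX$ defines a flat connection, the Dubrovin connection, on the
trivial bundle with fiber $V=H^*_\orb(\cX)$. The connection depends on
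a parameter $z\in\C^*$. If $\J_\tau$ denotes the inverse of its
fundamental solution, then
\[
\F_\tau=\J_\tau\bigl(V\otimes\cO(\C)\bigr)\ \subset\
\cH=V\otimes\cO(\C^*)
\]
is a semi-infinite variation of Hodge structure in the sense of
Barannikov \cite{barannikov}. A real structure on the flat sections
gives an antilinear involution $\kappa_\cH$ of $\cH$. The main example
comes from $K$-theory and the $\hGamma$-class \cite{iritani-Int,KKP}.
As in classical Hodge theory, one asks whether
\begin{alignat*}{2}
&\F_\tau\oplus z^{-1}\kappa_\cH(\F_\tau)=\cH
&\qquad&\text{(purity)},\\
&(\kappa_\cH\alpha,\alpha)_\cH>0\quad\text{for }
0\ne\alpha\in\F_\tau\cap\kappa_\cH(\F_\tau)
&&\text{(polarization)},
\end{alignat*}
where $(\cdot,\cdot)_\cH$ is induced by the Poincar\'e pairing.
These properties produce the $tt^*$-geometry of Cecotti--Vafa
\cite{cecotti-vafa,hertling}. Iritani established them near the large
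radius limit.

\begin{theorem}[{\cite[Theorems 1.1 and 3.9]{iritani-tt}}]
Take a monodromy-invariant real structure and a K\"ahler class
$\omega$. Under the condition \eqref{eq:sectors}, which is automatic
for manifolds, $\F_{-x\omega}$ is pure for $\Re(x)\gg0$. If
\eqref{eq:leading} holds as well, then for $\Re(x)\gg 0$ the Hermitian
form above has the sign $(-1)^{(p-q)/2}$ on nonzero classes of type
$(p,q)$. In that case $\F_{-x\omega}$ is polarized when all classes
have type $(p,p)$.
\end{theorem}

We reprove this in full; the precise statement is
Theorem~\ref{thm:main}. Let $(\omega,\sfH,\Lambda)$ be the Lefschetz
$\mathfrak{sl}_2$-triple and put $s=2\Re(x)$. The proof rests on one
observation: in the frame
\begin{equation}\label{eq:frame}
G_\tau=\J_\tau\,s^{\sfH/2}e^{z\Lambda}
\end{equation}
of $\F_\tau$, the involution $\kappa_\cH$ converges as $s\to\infty$ to
an operator \emph{independent of $z$}. The reason is that the
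exponentials combine into the Weil element
$w=e^{-\Lambda}e^{\omega}e^{-\Lambda}$, which reverses degrees. An
involution close to a constant one is pure by a geometric series, and
the same series gives the limit of the metric.

The proof in \cite[Sections 3.5 and 5]{iritani-tt}, the only earlier
one known to us in this generality, has two stages. The first treats
the nilpotent orbit. It splits the problem by sectors and weights,
proves a transversality statement in each piece, and finds the
asymptotics of the resulting sections and their norms. The second
restores the quantum corrections by two successive Birkhoff
factorizations, using growth bounds for the factors and the inverse
function theorem on a Sobolev loop group. With the frame
\eqref{eq:frame}, both stages are replaced by a single limit.
For Fano $\cX$ and $\omega=c_1(\cX)$, the theorem also follows from
Hertling--Sevenheck \cite[Theorem 7.3]{hertling-sevenheck}, as noted
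in \cite{iritani-tt}; that route uses the correspondence between
nilpotent orbits and polarized mixed Hodge structures.
Dorfmeister--Guest--Rossman \cite{DGR} treat $\Proj^1$ by Iwasawa
factorization.

The ingredients of our proof are known. The scaling by $s^{\sfH/2}$ and
the operator $e^\Lambda$ occur in
\cite[Lemmas 3.13 and 3.14]{iritani-tt}, applied to the graded pieces
of the nilpotent orbit. Rescaling a period map to make it converge goes
back to Schmid \cite{schmid} and is central in Sabbah--Schnell
\cite{sabbah-schnell}. Its twistor counterpart is Mochizuki's
approximation by orbits of split type \cite[Section 4]{mochizuki}. The
relation between $w$ and the Hodge star is classical
\cite[Chapter V]{wells}, as is the series solution of a
Riemann--Hilbert problem close to the identity \cite{clancey-gohberg}.
Our contribution is to apply the change of frame to the whole quantum
Hodge structure at once. No result of \cite{iritani-tt} and no orbit
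theorem is assumed in the proof. Its inputs are the standard properties
of the fundamental solution, hard Lefschetz and the Hodge--Riemann
relations.

Section~\ref{sec:general} contains the definitions and a criterion for
purity. Section~\ref{sec:QH} recalls the setting and proves the
theorem. Section~\ref{sec:P1} works through the case of $\Proj^1$, and
the Appendix verifies the usual exponential bound on the quantum
corrections. As in \cite{iritani-tt}, cohomology is taken in even
degrees and the quantum product is assumed to converge.

\section{Real structures on the loop space}\label{sec:general}

\subsection{Definition}
Let $V$ be a finite dimensional complex vector space with a
non-degenerate symmetric bilinear form $(\cdot,\cdot)$ and an auxiliary
Hermitian norm $|\cdot|$. Put
\[
\cH=V\otimes\cO(\C^*),\qquad \cH_+=V\otimes\cO(\C),\qquad
(\alpha,\beta)_\cH=(\alpha(-z),\beta(z)).
\]
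A \emph{real involution} of $\cH$ is an involution which, in a basis of
$V$, has the form
\begin{equation}\label{eq:realinv}
(\sigma f)(z)=A(z)\,\ov{f(1/\ov z)}
\end{equation}
for a holomorphic matrix $A$ on $\C^*$. Over $S^1=\{|z|=1\}$ it acts
pointwise, by antilinear involutions $\sigma(z)$ of $V$.

\begin{definition}\label{def:pure}
Let $\kappa$ be a real involution and let $\F=G\cH_+$ for a holomorphic
map $G\colon\C^*\to GL(V)$. We call $\F$ \emph{pure} if the natural map
$\F\cap\kappa\F\to\F/z\F$ is bijective, and then denote its inverse by
$\Phi$.

Suppose also that $(\F,\F)_\cH\subset\cO(\C)$ and that
$(\kappa\alpha,\kappa\beta)_\cH=\ov{(\alpha,\beta)_\cH}$ on $S^1$. The
pairing of two elements of $\F\cap\kappa\F$ is then holomorphic on
$\Proj^1$, hence constant. So in the pure case
\[
h(u,u')=(\kappa\Phi u,\Phi u')_\cH
\]
is a Hermitian form on $\F/z\F$. We call $\F$ \emph{polarized} if $h$
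is positive definite.
\end{definition}

The spaces $\F$ and $\kappa\F$ are the sections over $\C$ and over
$\Proj^1\setminus\{0\}$ of a vector bundle on $\Proj^1$. Splitting it
into line bundles shows that purity is equivalent to its triviality,
and also to $\F\oplus z^{-1}\kappa\F=\cH$. Thus our definitions agree
with those of \cite[Section 2.3]{iritani-tt}.

\subsection{A criterion for purity}

\begin{lemma}\label{lem:criterion}
Let $\sigma$ be a real involution of $\cH$ and let $\sigma_\infty$ be
an antilinear involution of $V$ such that
\[
\delta:=\sup_{|z|=1}\|1-\sigma_\infty\sigma(z)\|<1.
\]
Then for every $u\in V$ there is a unique $f\in\cH_+\cap\sigma\cH_+$
with $f(0)=u$, and
\begin{equation}\label{eq:value}
\bigl|u-\sigma_\infty\bigl((\sigma f)(0)\bigr)\bigr|
\le\frac{\delta}{1-\delta}\,|u|.
\end{equation}
\end{lemma}

\begin{proof}
We work in $L^2(S^1,V)$, where $S^1$ has mass one. The linear operator
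$E=1-\sigma_\infty\sigma$ has norm at most $\delta$. Let $P$ be the
orthogonal projection onto the Fourier modes $z^k$ with $k>0$.

A function $f$ has no negative modes and has constant term $u$ if and
only if $f-Pf=u$. Since $\sigma_\infty$ exchanges the modes $z^k$ and
$z^{-k}$, the function $\sigma f$ has no negative modes if and only if
$P\sigma_\infty\sigma f=0$, that is, $Pf=PEf$. The two conditions
together are equivalent to
\[
f=u+PEf.
\]
This has the unique solution $f=\sum_{k\ge0}(PE)^ku$, of norm at most
$|u|/(1-\delta)$. The vector on the left of \eqref{eq:value} is the
constant term of $Ef$, which gives the estimate.

It remains to see that $f$ and $g=\sigma f$ are entire. As $g$ is
holomorphic in the unit disc, $A(z)\ov{g(1/\ov z)}$ is holomorphic for
$1<|z|<\infty$, and it tends to $\sigma g=f$ in $L^2$ as
$|z|\downarrow1$. Its Laurent series is therefore the Fourier series of
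$f$. This is a power series converging for all $|z|>1$, so $f\in\cH_+$.
Then $g=\sigma f$ lies in $\cH$ and has no negative modes, so
$g\in\cH_+$.
\end{proof}

\section{Real structures on quantum cohomology}\label{sec:QH}

\subsection{Orbifold cohomology}
Let $\cX$ be a proper smooth Deligne--Mumford stack of dimension $n$
with projective coarse moduli space. Let $\cX_v$ be the components of
its inertia stack $I\cX$, of dimension $n_v$ and age $\iota_v$, and let
$\inv$ be the involution $(x,g)\mapsto(x,g^{-1})$. We take
\[
V=H^*_\orb(\cX)=\bigoplus_{v,k}H^{2k}(\cX_v,\C),\qquad
(\alpha,\beta)=\int_{I\cX}\alpha\cup\inv^*\beta,
\]
with a Hermitian norm for which the summands are orthogonal. Classes on
$\cX$ act on $V$ by pull-back and cup product. Define two gradings by
\[
\mu=k+\iota_v-\frac n2,\qquad \sfH=2k-n_v
\qquad\text{on }H^{2k}(\cX_v).
\]
Since $\iota_v+\iota_{\inv(v)}=n-n_v$ \cite[Lemma 3.2.1]{chen-ruan},
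each of them takes opposite values on the Poincar\'e dual summands
\begin{equation}\label{eq:dual}
H^{2k}(\cX_v)\quad\text{and}\quad H^{2n_v-2k}(\cX_{\inv(v)}).
\end{equation}
In particular $s^{\sfH/2}$ preserves the pairing for $s>0$.

\subsection{The Lefschetz action}
Fix a K\"ahler class $\omega$ on $\cX$. It pulls back to a K\"ahler
class on each projective orbifold $\cX_v$, where the following hold
(Steenbrink and Saito; see \cite[Theorem 2.2]{fernandez}).

\emph{Hard Lefschetz.} There is a unique operator $\Lambda$ with
$[\sfH,\Lambda]=-2\Lambda$ and $[\omega,\Lambda]=\sfH$. It preserves
each $H^*(\cX_v)$ and has type $(-1,-1)$. By uniqueness it is real and
commutes with $\inv^*$. Classes in its kernel are called primitive.

\emph{Hodge--Riemann.} If $0\neq\phi\in H^{a,b}(\cX_v)$ is primitive
and $a+b$ is even, then
$(-1)^a\int_{\cX_v}\omega^{n_v-a-b}\,\phi\cup\ov\phi>0$.

We use these through the following standard reformulation.

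\begin{lemma}\label{lem:weil}
The operator $w=e^{-\Lambda}e^\omega e^{-\Lambda}$ maps
$H^{p,q}(\cX_v)$ to $H^{n_v-q,n_v-p}(\cX_v)$, and
\[
(-1)^p\int_{\cX_v}u\cup w\ov u>0\qquad
\text{for }0\ne u\in H^{p,q}(\cX_v),\ p+q\text{ even}.
\]
\end{lemma}

\begin{proof}
A primitive class $\phi\neq0$ with $\sfH\phi=-m\phi$ generates a copy
of the binary forms of degree $m$, with $\phi=X^m$,
$\omega=Y\partial_X$ and $\Lambda=X\partial_Y$. There $w$ is the
substitution $X\mapsto Y$, $Y\mapsto-X$, so
\[
w(\omega^j\phi)=(-1)^j\frac{j!}{(m-j)!}\,\omega^{m-j}\phi,
\qquad 0\le j\le m.
\]
This gives the first claim. For the second, write
$u=\sum_j\omega^j\phi_j$ with $\phi_j\in H^{p-j,q-j}(\cX_v)$ primitive
and $0\le j\le m_j:=n_v-p-q+2j$. The cross terms in $u\cup w\ov u$
vanish because $\omega^{m_j+1}\phi_j=0$. Hence
\[
\int_{\cX_v}u\cup w\ov u=\sum_j(-1)^j\frac{j!}{(m_j-j)!}
\int_{\cX_v}\omega^{m_j}\phi_j\cup\ov{\phi_j},
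\]
and every term with $\phi_j\ne0$ has the sign $(-1)^p$.
\end{proof}

\subsection{The fundamental solution and real structures}
\label{subsec:fundamental}
Let $\Eff$ be the semigroup generated by effective curve classes. We
assume that the power series defining $\circ_\tau$ converges on a
neighborhood $U$ of the large radius limit, as in
\cite[Assumption 3.1]{iritani-tt}. In particular, for some $M$, the set
$U$ contains all $\tau\in H^2(\cX,\C)$ with
$\Re\langle\tau,d\rangle<-M$ for every $d\in\Eff\setminus\{0\}$.

Let $\nabla_\eta=\partial_\eta+z^{-1}\eta\circ_\tau$ be the Dubrovin
connection and let $\hatnabla$ be its flat extension in the
$z$-direction. The fundamental solution $L(\tau,z)$ of $\nabla$ is
holomorphic on $U\times\C^*$ and has the following standard properties
\cite[Section 2.3, Proposition 2.4]{iritani-Int}.
\begin{itemize}
\item[(a)] The inverse $\J_\tau=L(\tau,z)^{-1}$ preserves
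$(\cdot,\cdot)_\cH$. For $\tau\in H^2(\cX,\C)\cap U$,
\[
\J_\tau=e^{\tau/z}Q_\tau,\qquad
Q_\tau=1+\sum_{d\in\Eff\setminus\{0\}}Q_d(z)\,e^{\langle\tau,d\rangle},
\qquad Q_d\in\End(V)[z^{-1}].
\]
\item[(b)] The multi-valued $\hatnabla$-flat sections are
$L(\tau,z)z^{-\mu}z^\rho\alpha$ with $\alpha\in V$, where
$\rho=c_1(T\cX)$.
\item[(c)] In these terms the monodromy (Galois) action of
$\xi\in H^2(\cX,\Z)$ multiplies $\alpha\in H^*(\cX_v)$ by
$e^{-2\pi\iu\xi_0}e^{2\pi\iu f_v(\xi)}$. Here $\xi_0$ is the image of
$\xi$ in $H^2(\cX,\Q)$, and $f_v(\xi)\in\Q$.
\end{itemize}
The quantum corrections are exponentially small: there is $\epsilon>0$
such that
\begin{equation}\label{eq:small}
\sup_{|z|=1}\|Q_\tau-1\|=O(e^{-\epsilon s})\qquad
\text{for }\tau+\ov\tau=-s\omega,\ s\to\infty,
\end{equation}
uniformly in the imaginary part of $\tau\in H^2(\cX,\C)$. For
completeness this is checked in the Appendix.

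\begin{definition}
A \emph{real structure} is a Galois-invariant real form of the local
system of $\hatnabla$-flat sections on $U\times\C^*$, on which the
pairing between the fibers at $(\tau,-z)$ and $(\tau,z)$ is real.
\end{definition}

By (b), a real structure gives an antilinear involution $\kappa_V$ of
$V$ commuting with the operators in (c). The conjugation of the fibers
over $S^1$, transported by $L(\tau,z)$, is
\begin{equation}\label{eq:kappaH}
\kappa_\cH(z)=z^{-\mu}z^\rho\,\kappa_V\,z^{-\rho}z^\mu,\qquad |z|=1,
\end{equation}
for any choice of $\log z\in\iu\R$. It extends to a real involution
$\kappa_\cH$ of $\cH$ for which $(\cdot,\cdot)_\cH$ is real. We apply
Definition~\ref{def:pure} to $\kappa_\cH$ and $\F_\tau=\J_\tau\cH_+$.
When $\F_\tau$ is pure, we use $\J_\tau$ to identify $\F_\tau/z\F_\tau$
with $V$, and write $h_\tau$ for the Hermitian form on $V$.

\subsection{Purity and polarization}
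Let $V_+$ and $V_-$ be the sums of the spaces $H^{p,q}(\cX_v)\subset V$
with $(p-q)/2$ even and odd, respectively.

\begin{theorem}\label{thm:main}
Take a real structure on the quantum cohomology of $\cX$ and a K\"ahler
class $\omega$. Consider $\tau\in H^2(\cX,\C)$ with
$\tau+\ov\tau=-s\omega$, for example $\tau=-x\omega$ and $s=2\Re(x)$.
The following hold uniformly in the imaginary part of $\tau$.

{\rm(i)} Suppose that
\begin{equation}\label{eq:sectors}
\kappa_V(H^*(\cX_v))=H^*(\cX_{\inv(v)})\qquad\text{for all }v.
\end{equation}
Then $\F_\tau$ is pure for $s\gg0$.

{\rm(ii)} Suppose in addition that
\begin{equation}\label{eq:leading}
\kappa_V(\alpha)\in(-1)^k\R_{>0}\inv^*\ov\alpha+H^{>2k}(\cX_{\inv(v)})
\qquad\text{for all }\alpha\in H^{2k}(\cX_v).
\end{equation}
Then for $s\gg0$ the form $h_\tau$ is positive definite on $V_+$ and
negative definite on $V_-$. In particular
$(-1)^{(p-q)/2}h_\tau(u,u)>0$ for $0\ne u\in H^{p,q}(\cX_v)$, and
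$\F_\tau$ is polarized if $V=\bigoplus_{v,p}H^{p,p}(\cX_v)$.
\end{theorem}

\begin{remark}
The case $\tau=-x\omega$ contains \cite[Theorem 3.9]{iritani-tt}, with
the same hypotheses. The $\hGamma$-real structure satisfies both of
them \cite[Section 3.6]{iritani-tt}. The identities \eqref{eq:anti}
below, and their derivation, are taken from
\cite[Proposition 3.8]{iritani-tt}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf(Step 1)} \emph{The leading term of $\kappa_V$.}
By (c), a suitable power of the Galois action of $\xi$ is the unipotent
operator $e^{-2\pi\iu m\xi_0}$ with $m>0$. The antilinear map
$\kappa_V$ commutes with its logarithm, and so anticommutes with
$\xi_0$. These classes span $H^2(\cX,\R)$. In particular $\kappa_V$
commutes with $z^\rho$ for $|z|=1$. Thus
\begin{equation}\label{eq:anti}
\kappa_V\eta=-\ov\eta\,\kappa_V\quad(\eta\in H^2(\cX,\C)),\qquad
\kappa_\cH(z)=z^{-\mu}\kappa_Vz^\mu\quad(|z|=1).
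\end{equation}

Put $c(\alpha)=(-1)^k\inv^*\ov\alpha$ for $\alpha\in H^{2k}(\cX_v)$.
This antilinear involution commutes with $\sfH$ and anticommutes with
$\omega$ and $\Lambda$. Write $\kappa_V=Tc$. The linear map $T$
commutes with $\omega$, and it preserves each $H^*(\cX_v)$ by
\eqref{eq:sectors}. Its component $T_j$ of degree $2j$ also commutes
with $\omega$, so it is zero or a highest weight vector of weight $2j$
in the $\mathfrak{sl}_2$-module $\End(V)$. Hence $T_j=0$ for $j<0$, and
$T_0$ commutes with $\Lambda$. With $\kappa_0:=T_0c$ we get
\begin{equation}\label{eq:kappa0}
s^{-\sfH/2}\kappa_Vs^{\sfH/2}=\sum_{j\ge0}s^{-j}T_jc
=\kappa_0+O(s^{-1}),\qquad \kappa_0\Lambda=-\Lambda\kappa_0.
\end{equation}

{\bf(Step 2)} \emph{The limit of $\kappa_\cH$.} Put
\[
G_\tau=\J_\tau s^{\sfH/2}e^{z\Lambda},\qquad
\sigma_\tau=G_\tau^{-1}\kappa_\cH G_\tau.
\]
Then $\sigma_\tau$ is a real involution, and $\F_\tau=G_\tau\cH_+$
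because $e^{\pm z\Lambda}$ are polynomial in $z$. In the rest of this
step $|z|=1$. The relations $[\mu,\tau]=\tau$, $[\mu,\sfH]=0$ and
$[\mu,\Lambda]=-\Lambda$ give
\[
G_\tau=z^{-\mu}g_\tau z^\mu\,\tQ_\tau,\qquad
g_\tau:=e^\tau s^{\sfH/2}e^\Lambda,\qquad
\tQ_\tau:=e^{-z\Lambda}s^{-\sfH/2}Q_\tau s^{\sfH/2}e^{z\Lambda}.
\]
So by \eqref{eq:anti},
\begin{equation}\label{eq:sigma}
\sigma_\tau(z)=\tQ_\tau^{-1}z^{-\mu}
\bigl(g_\tau^{-1}\kappa_Vg_\tau\bigr)z^\mu\tQ_\tau.
\end{equation}
Here $z^\mu$ is unitary, and $\tQ_\tau=1+O(s^ne^{-\epsilon s})$ by
\eqref{eq:small}. We have $e^{-\tau}\kappa_Ve^\tau=e^{s\omega}\kappa_V$
by \eqref{eq:anti}, and $s^{-\sfH/2}e^{s\omega}=e^\omega s^{-\sfH/2}$.
Hence \eqref{eq:kappa0} gives
\begin{align*}
g_\tau^{-1}\kappa_Vg_\tau
&=e^{-\Lambda}e^\omega\bigl(s^{-\sfH/2}\kappa_Vs^{\sfH/2}\bigr)e^\Lambda\\
&=e^{-\Lambda}e^\omega e^{-\Lambda}\kappa_0+O(s^{-1})
=w\kappa_0+O(s^{-1}).
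\end{align*}
The map $\sigma_\infty:=w\kappa_0$ exchanges the two spaces in
\eqref{eq:dual}, so it anticommutes with $\mu$. Being antilinear, it
commutes with $z^\mu$. Therefore
\begin{equation}\label{eq:limit}
\sigma_\tau(z)=\sigma_\infty+O(s^{-1})\qquad\text{uniformly on }S^1.
\end{equation}
As a limit of involutions, $\sigma_\infty$ is an involution.

{\bf(Step 3)} \emph{Conclusion.}
By \eqref{eq:limit}, Lemma~\ref{lem:criterion} applies to $\sigma_\tau$
for $s\gg0$, with $\delta=O(s^{-1})$. Since $G_\tau$ carries
$(\cH_+,\sigma_\tau)$ to $(\F_\tau,\kappa_\cH)$, this proves (i).

Let $f,f'\in\cH_+\cap\sigma_\tau\cH_+$ have the values $u,u'$ at $z=0$.
Then $G_\tau f=\Phi(s^{\sfH/2}u)$, and likewise for $f'$. We evaluate
the constant $(G_\tau\sigma_\tau f,G_\tau f')_\cH$ at $z=0$. Since
$\J_\tau$ and $s^{\sfH/2}$ preserve the pairings, \eqref{eq:value}
gives
\begin{equation}\label{eq:metric}
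h_\tau(s^{\sfH/2}u,s^{\sfH/2}u')=\bigl((\sigma_\tau f)(0),u'\bigr)
=(\sigma_\infty u,u')+O(s^{-1})\,|u|\,|u'|.
\end{equation}
Now assume \eqref{eq:leading} and let $u\in H^{p,q}(\cX_v)$. Then
$\kappa_0u=\lambda c(u)$ for some $\lambda>0$, so
\[
(\sigma_\infty u,u')=\lambda(-1)^{(p+q)/2}\int_{\cX_v}u'\cup w\ov u.
\]
By Lemma~\ref{lem:weil}, the spaces $H^{p,q}(\cX_v)$ are mutually
orthogonal for this form, and on each of them it is definite of sign
$(-1)^{(p+q)/2+p}=(-1)^{(p-q)/2}$. It is thus positive definite on
$V_+$ and negative definite on $V_-$. Definiteness is an open condition
and $s^{\sfH/2}$ preserves $V_\pm$, so (ii) follows from
\eqref{eq:metric}.
\end{proof}

\section{Example: the projective line}\label{sec:P1}

Let $\omega$ be the point class of $\Proj^1$ and use the basis
$\unit,\omega$. The $\hGamma$-real structure has
$\kappa_V=e^{-4\gamma\omega}c$, where $\gamma$ is Euler's constant
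\cite[Section 4]{iritani-tt}. Put $\theta=4\gamma/s$. Then
$g_\tau^{-1}\kappa_Vg_\tau=e^{-\Lambda}e^{(1-\theta)\omega}e^{-\Lambda}c$,
and \eqref{eq:small} holds with $\epsilon=1/2$. By \eqref{eq:sigma},
the matrix \eqref{eq:realinv} of $\sigma_\tau$ on $S^1$ is
\[
A(z)=\begin{bmatrix}\theta z&1+\theta\\1-\theta&-\theta z^{-1}\end{bmatrix}
+O(se^{-s/2}),
\qquad\text{with limit}\quad
\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
If the error term is dropped, the solution in
Lemma~\ref{lem:criterion} for $u=\unit$ is the constant $f=\unit$, and
$(\sigma_\tau f)(0)=(1-\theta)\omega$. Restoring the error changes the
geometric series by $O(se^{-s/2})$. Since
$s^{\sfH/2}\unit=s^{-1/2}\unit$, the first equality in
\eqref{eq:metric} yields
\[
h_\tau(\unit,\unit)=s-4\gamma+O(s^2e^{-s/2}).
\]
This agrees with the first term of the expansion in
\cite[Section 4]{iritani-tt}.

\section{Appendix}

\subsection{Proof of \eqref{eq:small}}
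This is the usual majorant argument at a regular singular point. Put
$\ell(d)=\langle\omega,d\rangle$. It is positive on
$\Eff\setminus\{0\}$, and only finitely many $d\in\Eff$ have $\ell(d)$
below a given bound. Choose $\epsilon>0$ with $\ell(d)\ge2\epsilon$ for
all $d\ne0$. Write
$\omega\circ_\tau=\omega+\sum_{d\ne0}N_de^{\langle\tau,d\rangle}$, and
note that $|e^{\langle\tau,d\rangle}|=e^{-s\ell(d)/2}$. By the
convergence assumption,
\[
a(s)=\sum_{d\ne0}\|N_d\|e^{-s\ell(d)/2}
\]
is finite for some $s_0$. Hence $a(s)\le a(s_0)e^{-\epsilon(s-s_0)}$
for $s\ge s_0$.

The equation $z\partial_\omega\J_\tau=\J_\tau\cdot(\omega\circ_\tau)$
reads
\[
(z\ell(d)+\ad\omega)\,Q_d
=N_d+\sum_{\substack{d'+d''=d\\ d',d''\ne0}}Q_{d'}N_{d''}.
\]
As $\ad\omega$ is nilpotent, the inverses of $z\ell(d)+\ad\omega$ are
bounded by one constant $C$ for all $|z|=1$ and $d\ne0$. The finite
sums $b_r=\sum_{0<\ell(d)\le r}\|Q_d(z)\|e^{-s\ell(d)/2}$ therefore
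satisfy $b_r\le Ca(s)(1+b_r)$. Once $Ca(s)\le1/2$, we get
$b_r\le2Ca(s)$ for every $r$, which proves \eqref{eq:small}.

\end{document}
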